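\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\P{\mathbb P}
\def\d{\mathrm d}\def\e{\mathrm e}\def\E{\mathscr E}
\def\EM{\E_{\rm M}}\def\EG{\E_{\rm Gl}}\def\ER{\E_R}
\def\gap{\operatorname{gap}}\def\Var{\operatorname{Var}}
\def\ga{\gamma}\def\vv{\varepsilon}\def\vr{\varrho}\def\sm{\setminus}

\title{\bf Spectral Gap for Continuous Gases\\ with Attractive Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Poincar\'e inequality is investigated for the Glauber and Metropolis dynamics of a classical gas in $\R^d$ with a superstable pair potential. The potential may have an attractive part of infinite range and need not be locally stable, so that the Lennard-Jones gas is included. Two Dirichlet forms are compared: the given one, in which particles are inserted and deleted one by one, and that of a reaction process in which whole clusters are born and killed. We prove that the first dominates a multiple of the second whenever the cluster weights decay exponentially. Consequently, both dynamics have a spectral gap uniformly in the volume, in an explicit range of activities which strictly contains the Penrose--Ruelle and Procacci--Yuhjtman ranges for the convergence of the Mayer series. For the Lennard-Jones gas at low temperature, the gap is obtained up to the activity where the cluster weights stop decaying, apart from an exponentially small relative error.
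\end{abstract}

\section{Introduction}

This paper concerns the approach to equilibrium of a classical gas whose particles are inserted and deleted one at a time, as in grand canonical Monte Carlo simulation. Our aim is a Poincar\'e inequality, with a constant independent of the volume, for potentials with an attractive part.

Let $\phi:\R^d\to(-\infty,\infty]$ be an even measurable pair potential, which includes the inverse temperature. For disjoint finite sets $\ga,\eta\subset\R^d$ put
$$H(\ga):=\sum_{\{x,y\}\subset\ga}\phi(x-y),\qquad W(\eta,\ga):=\sum_{x\in\eta,\,y\in\ga}\phi(x-y).$$
We define $H^\pm,W^\pm$ in the same way from $\phi^\pm:=\max\{\pm\phi,0\}$, and we write $x$ for $\{x\}$. Let $[x]\in\Z^d$ be the integer part of $x$, and let $n_r(\ga)$ be the number of points of $\ga$ in the cell $\{x:[x]=r\}$. We assume throughout that $\phi$ is superstable; that is,

\medskip\noindent
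$(H_1)$ \ there are $A_1>0$, $A_2\ge0$ such that $H(\ga)\ge A_1\sum_r n_r(\ga)^2-A_2|\ga|$ for all $\ga$.

\medskip\noindent
In particular, the stability constant $B:=\sup_{\ga\ne\emptyset}\{-H(\ga)/|\ga|\}\ge0$ is finite. For the behaviour at infinity we set $c_\pm:=\int(1-\e^{-\phi^\pm(x)})\d x$ and require

\medskip\noindent
$(H_2)$ \ $\phi^-(x)\le\psi_0(|x|)$ for a bounded decreasing $\psi_0$ with $\int\psi_0(|x|)\log^3(2+|x|)\d x<\infty$;

\medskip\noindent
$(H_3)$ \ $c_+<\infty$.

\medskip\noindent
Except for the logarithm, these are the standard conditions of Ruelle \cite{R70}. Note that $c_-<\infty$ by $(H_2)$, and $c_+>0$ by $(H_1)$.

Next, let $\Lambda\subset\R^d$ be a bounded Borel set. On the finite subsets of $\Lambda$ we have the measure $\lambda$ given by $\int F\d\lambda:=\sum_{n\ge0}\frac1{n!}\int_{\Lambda^n}F(\{x_1,\dots,x_n\})\d x$. The Gibbs measure with activity $z>0$ is
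$$\mu(\d\ga)=\mu_\Lambda(\d\ga):=w(\ga)\lambda(\d\ga),\qquad w(\ga):=Z^{-1}z^{|\ga|}\e^{-H(\ga)}.$$
Write $\nabla_\eta F(\ga):=F(\ga)-F(\ga\sm\eta)$ for $\eta\subset\ga$. We study the Dirichlet forms
\begin{equation}\label{forms}\begin{split}
\EG(F,F)&:=\int\sum_{x\in\ga}(\nabla_xF(\ga))^2\,w(\ga)\,\lambda(\d\ga),\\
\EM(F,F)&:=\int\sum_{x\in\ga}(\nabla_xF(\ga))^2\,\{w(\ga)\wedge w(\ga\sm x)\}\,\lambda(\d\ga).
\end{split}\end{equation}
The first belongs to the Glauber dynamics, where particles die at rate $1$ and are born at rate $z\e^{-W(x,\ga)}\d x$. The second belongs to the Metropolis dynamics, where insertions are proposed at rate $\d x$ and each particle is proposed for deletion at rate $1$. Clearly $\EM\le\EG$. The spectral gap $\gap(\E)$ is the infimum of $\E(F,F)/\Var(F)$; by truncation it suffices to consider bounded $F$.

For $\phi\ge0$, a gap uniform in $\Lambda$ was first obtained at small activity by Bertini, Cancrini and Cesi \cite{BCC}. The bound $\gap(\EG)\ge1-zc_+$ is due to Kondratiev and Lytvynov \cite{KL} and Wu \cite{Wu}, see also \cite{BCDP}. Kondratiev, Kuna and Ohlerich \cite{KKO} admitted a negative part, under a positivity condition which has to hold for almost every configuration. Recently, Kuchukova, Vempala and Zhang \cite{KVZ} enlarged the range of activities for repulsive potentials, while G\"obel et al.\ \cite{GJ} developed the criterion of \cite{KKO} and deduced uniqueness and analyticity from a spectral gap. For the Lennard-Jones potential, however, the birth rate is unbounded and the condition of \cite{KKO} fails at every activity (see Example 5.1). To our knowledge, no uniform gap was known for this gas for any $z>0$. The equilibrium theory is in a much better state: for every stable potential the Mayer series converges in the Penrose--Ruelle disc \cite{R69}, and by Procacci and Yuhjtman \cite{PY} even when
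\begin{equation}\label{PY}|z|\,\e^{B}(c_++c_-)<\e^{-1}.\end{equation}
It is therefore natural to ask whether the dynamics has a gap there. We show that it does, and in a larger range.

To describe this range, let $\P_\ga$ be the law of the random graph on $\ga$ in which each pair $\{x,y\}$ is a bond independently with probability $p(x-y):=1-\e^{-\phi^-(x-y)}$. The weight of the clusters of size $n$ is
$$\vr_n:=\frac{z^n}{(n-1)!}\int\e^{-H(\ga)}\,\P_\ga(\text{connected})\,\d x_2\cdots\d x_n,\qquad\ga=\{0,x_2,\dots,x_n\}.$$
Our condition on the activity is

\medskip\noindent
$(H_4)$ \ $\limsup_{n\to\infty}\vr_n^{1/n}<1$ \ and \ $c_+\sum_{n\ge1}n\vr_n<1$.

\medskip\noindent
We prove that $(H_1)$--$(H_4)$ imply (see Theorem \ref{main} below)
$$\inf_\Lambda\gap(\EG)\ge\inf_\Lambda\gap(\EM)>0.$$
Moreover, by Theorem \ref{TR}, $(H_4)$ holds whenever
\begin{equation}\label{range}z\,\e^{B}(c_++c_-)<\exp\Big[-\frac{c_-}{c_++c_-}\Big].\end{equation}
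This is strictly weaker than (\ref{PY}). For $\phi\ge0$ it reduces to $zc_+<1$, so for repulsive potentials we add nothing to the results quoted above. As consequences we obtain a gap in infinite volume, and mixing of the Metropolis dynamics from the empty configuration within $O(|\Lambda|^2)$ proposals (Corollary \ref{cor}). The lower bound on the gap is not explicit, and only free boundary conditions are treated.

The proof uses an auxiliary process resembling those of R\"ockner and Wang \cite{RW}. They consider reaction processes in which several particles are born or killed at once, and estimate the gap by comparing $F$ with its value at the empty configuration. This leaves a one-dimensional problem for the particle number. The price in \cite[Theorem 3.1]{RW} is a factor equal to the probability of the empty configuration, which for a gas is exponentially small in $|\Lambda|$. No such factor arises here, as we treat each cluster separately. The reaction which creates and kills whole clusters has the form $\ER$, which compares $F$ with its value after one cluster has been replaced by the vacuum. Clusters only repel each other, so $\ER$ has a gap by a known argument. The main work is the inequality $\ER\le K\EM$, in which the exponential decay of the sequence $(\vr_n)$ is used.

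The forms are introduced in Section 2, the cluster process is treated in Section 3, and the comparison is proved in Section 4. Section 5 contains two specific models.

\section{The Dirichlet Forms}

We will use repeatedly the identity
\begin{equation}\label{mecke}\int\sum_{\eta\subset\ga}\Phi(\eta,\ga\sm\eta)\lambda(\d\ga)=\iint\Phi(\eta,\ga)\lambda(\d\eta)\lambda(\d\ga),\qquad\Phi\ge0.\end{equation}
By a graph we mean a finite graph $G$ whose vertices are points of $\Lambda$. Its edges are called bonds and its connected components are called clusters. Notation for configurations, such as $|G|$, $H(G)$ or $F(G)$, refers to the vertex set. Let $\hat\lambda$ be $\lambda$ combined with the counting measure on bond sets. Put
$$b(\{x,y\}):=\e^{\phi^-(x-y)}-1,\qquad u(G):=z^{|G|}\e^{-H^+(G)}\prod_{e\text{ bond of }G}b(e).$$
If $G$ has vertex set $\ga$, then $\prod_eb(e)=\e^{H^-(\ga)}\P_\ga(G)$. Hence
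$$\hat\mu(\d G):=\mu(\d\ga)\P_\ga(G)=Z^{-1}u(G)\hat\lambda(\d G).$$
This is the Fortuin--Kasteleyn construction \cite{ES}, applied to $\phi^-$ only; related physical clusters go back to Hill \cite{Hill}. Let $\nu$ be the restriction of $u\hat\lambda$ to nonempty connected graphs. The image of $\nu$ under passing to the vertex set has $\lambda$-density $v(\eta):=z^{|\eta|}\e^{-H(\eta)}\P_\eta(\text{connected})$.

\begin{prp}\label{P1}
$(1)$ For measurable $f\ge0$ on $\R^d$ and $n\ge1$,
\begin{equation}\label{first}\int_{\{|C|=n\}}\sum_{x\in C}f(x)\,\nu(\d C)\le\vr_n\int f(x)\d x.\end{equation}

$(2)$ For measurable $\Phi\ge0$, with the sum taken over the clusters of $G$,
\begin{equation}\label{gnz}\int\sum_C\Phi(C,G\sm C)\hat\mu(\d G)=\iint\Phi(C,G)\e^{-W^+(C,G)}\nu(\d C)\hat\mu(\d G).\end{equation}
\end{prp}

\begin{proof}
(1) follows from the formula for $v$ and translation invariance. For (2), note that the disjoint union of $G$ and $C$ has weight $u(G)u(C)\e^{-W^+(C,G)}$, and apply (\ref{mecke}).
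\end{proof}

Suppose that $\sum_n n\vr_n<\infty$, so that $\int|C|\nu(\d C)<\infty$. Consider the jump process on graphs in which each cluster dies at rate $1$, while new clusters $C$ are proposed at rate $\nu(\d C)$ and accepted with probability $\e^{-W^+(C,G)}$. It is non-explosive. By (\ref{gnz}) it is reversible w.r.t.\ $\hat\mu$, with Dirichlet form
$$\ER(F,F):=\int\sum_C\big(F(G)-F(G\sm C)\big)^2\hat\mu(\d G).$$
If $F$ depends only on the vertex set, then
\begin{equation}\label{ER}\ER(F,F)=\int\sum_{\emptyset\ne C\subset\ga}m(\ga,C)(\nabla_CF(\ga))^2\lambda(\d\ga),\end{equation}
where
\begin{equation}\label{m}m(\ga,C):=w(\ga)\P_\ga(C\text{ is a cluster})=v(C)\,\e^{-W^+(C,\ga\sm C)}\,w(\ga\sm C).\end{equation}

\section{Poincar\'e inequality for the cluster process}

The first part of the next result is the usual coupling estimate for repulsive gases, cf.\ \cite{Wu,FFG}. The second part uses a tree bound in the spirit of \cite{PY}.

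\begin{thm}\label{TR} Assume $(H_1)$--$(H_3)$.

$(1)$ If $\alpha:=c_+\sum_nn\vr_n<1$, then $\gap(\ER)\ge1-\alpha$ for every $\Lambda$.

$(2)$ Condition $(\ref{range})$ implies $(H_4)$.
\end{thm}

\begin{proof}
(1) Run two copies $G_t,G_t'$ with the same proposals, the same uniform variables for acceptance, and the same death clocks for common clusters. Let $Y_t$ be the sum of $|C|$ over the clusters $C$ present in exactly one copy. Each such cluster dies at rate $1$. A proposal $C'$ is accepted in exactly one copy with probability at most $\sum_C(1-\e^{-W^+(C,C')})$, summed over the same clusters. By (\ref{first}),
$$\int(1-\e^{-W^+(C,C')})|C'|\nu(\d C')\le\sum_{x\in C}\int|C'|\sum_{y\in C'}(1-\e^{-\phi^+(x-y)})\nu(\d C')\le\alpha|C|.$$
Therefore $\mathbb EY_t\le(|G_0|+|G_0'|)\e^{-(1-\alpha)t}$. Let $P_t$ be the semigroup and let $F$ be bounded with $\hat\mu(F)=0$. Taking $G_0,G_0'$ independent with law $\hat\mu$, we obtain $\hat\mu(FP_tF)\le K_F\e^{-(1-\alpha)t}$ for a constant $K_F$ and all $t\ge0$. So the spectral measure of $F$ is carried by $[1-\alpha,\infty)$.

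(2) If $c_-=0$, then $\vr_1=z$ and $\vr_n=0$ for $n\ge2$, and the assertion is clear. Otherwise put $t:=z\e^Bc_-$ and $\theta:=c_-/(c_++c_-)<1$. Then (\ref{range}) reads $t<\theta\e^{-\theta}$, so $t=\tau\e^{-\tau}$ for some $\tau<\theta$. A connected graph contains one of the $n^{n-2}$ spanning trees, and $\e^{-H(\ga)}\le\e^{B|\ga|}$. Thus
\begin{equation}\label{tree}\vr_n\le\frac{n^{n-1}}{n!}\,\frac{t^n}{c_-}\le\frac{(\e t)^n}{c_-}.\end{equation}
Here $\e t<1$. Since $\sum_{n\ge1}n^nt^n/n!=\tau/(1-\tau)$, we also have
$$c_+\sum_nn\vr_n\le\frac{c_+\tau}{c_-(1-\tau)}<\frac{c_+\theta}{c_-(1-\theta)}=1.\qedhere$$
\end{proof}

\section{Poincar\'e inequalities for the Glauber and Metropolis processes}

\begin{thm}\label{main} Assume $(H_1)$--$(H_3)$.

$(1)$ If $\limsup_n\vr_n^{1/n}<1$, then there is $K<\infty$, depending only on $z$ and $\phi$, such that for all $\Lambda$ and all bounded measurable functions $F$ of the configuration,
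$$\ER(F,F)\le K\EM(F,F).$$

$(2)$ If $(H_4)$ holds, in particular under $(\ref{range})$, then for all $\Lambda$,
$$\gap(\EG)\ge\gap(\EM)\ge K^{-1}\Big(1-c_+\sum_nn\vr_n\Big)>0.$$
\end{thm}

To prove (1) we take a cluster apart in steps, each of which increases the weight of the configuration on average. A well-separated piece of a cluster can be removed if the density nearby is moderate. So we first show that high density is always caused by strongly repelled particles, which can be removed singly.

Put $\psi(r):=\psi_0((|r|-\sqrt d)^+)+1_{\{r=0\}}$ for $r\in\Z^d$. Then $\phi^-(x-y)\le\psi([x]-[y])$. Let
$$\bar\psi:=\sum_r\psi(r)\ge1,\qquad\bar\psi_R:=\sum_{|r|_\infty>R}\psi(r).$$
By $(H_2)$, $\bar\psi_R\log^3R\to0$ as $R\to\infty$. In the next lemma we pass from an $\ell^2$ bound to a pointwise one by slowly varying cut-offs, a device familiar from Sj\"ostrand's proof of Wiener's lemma \cite{Sj}.

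\begin{lem}\label{L} There exist $K_0\ge1$ and $\chi:\Z^d\to[0,\infty)$, with $1\le\bar\chi:=\sum_r\chi(r)<\infty$, such that the following holds for all $h\ge1$ and all finite $\ga$. If
$$T:=\{y\in\ga:W(y,\ga\sm y)\ge h\},\qquad\Theta(r):=\sum_{y\in T}\chi(r-[y]),$$
then
\begin{equation}\label{dom}n_r(\ga)\le K_0h+\Theta(r),\qquad(\psi*\Theta)(r)\le2\bar\psi\,\Theta(r),\qquad r\in\Z^d.\end{equation}
\end{lem}

\begin{proof}
Let $\psi_N(r):=\psi(r)\min\{1,|r|/N\}$, and fix an integer $N$ with $12^d\sum_r\psi_N(r)\le A_1/2$. Put $U:=\ga\sm T$, $s_r:=n_r(U)$ and $t_r:=n_r(T)$. For $k\in\Z^d$ let
$$Q_k:=Nk+\{0,\dots,N-1\}^d,\qquad\tilde Q_k:=\bigcup_{|j|_\infty\le1}Q_{k+j},$$
$$a_k:=\Big(\sum_{r\in Q_k}s_r^2\Big)^{1/2},\qquad\tilde a_k:=\sum_{|j|_\infty\le1}a_{k+j},\qquad\theta_k:=\sum_{r\in\tilde Q_k}(\psi*t)(r).$$
Fix $k$ and set $f(x):=(1-\operatorname{dist}_\infty([x],Q_k)/N)^+$. Keep each $x\in U$ independently with probability $f(x)$ and apply $(H_1)$. By Jensen's inequality,
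$$\sum_{\{x,y\}\subset U}f(x)f(y)\phi(x-y)\ge A_1a_k^2-A_2\sum_{r\in\tilde Q_k}s_r.$$
On the other hand, all pair energies involving a point of $U$ are finite, and
\begin{align*}
h\sum_{r\in\tilde Q_k}s_r&\ge\sum_{x\in U}f(x)^2W(x,\ga\sm x)\\
&=\sum_{\{x,y\}\subset U}\big\{2f(x)f(y)+(f(x)-f(y))^2\big\}\phi(x-y)+\sum_{x\in U}f(x)^2W(x,T).
\end{align*}
Since $(f(x)-f(y))^2\le\min\{1,|[x]-[y]|/N\}$, these two inequalities give
$$2A_1a_k^2\le\sum_{r\in\tilde Q_k}s_r\big\{h+2A_2+(\psi_N*s)(r)+(\psi*t)(r)\big\}.$$
Each translate $\tilde Q_k-r$ meets at most $4^d$ cubes $Q_{k+j}$, where the indices $j$ depend only on $r$. Hence $\|\psi_N*s\|_{\ell^2(\tilde Q_k)}\le\sum_j\pi'_ja_{k+j}$ for some $\pi'_j\ge0$ with $\sum_j\pi_j'\le4^d\sum_r\psi_N(r)$. By the Cauchy--Schwarz inequality,
$$2A_1a_k^2\le\tilde a_kY_k,\qquad Y_k:=(h+2A_2)(3N)^{d/2}+\sum_j\pi_j'a_{k+j}+\theta_k.$$
Thus $a_k\le\frac1{4\cdot3^d}\tilde a_k+\frac{3^d}{2A_1}Y_k$. By the choice of $N$, this has the form
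$$a_k\le\sum_j\pi_ja_{k+j}+K_1(h+\theta_k),\qquad\pi_j\ge0,\quad\sum_j\pi_j\le\frac12,$$
where $\pi$ and $K_1\ge1$ depend only on $\phi$. As $a$ is bounded, iteration yields $a_k\le2K_1h+K_1\sum_j\bar\pi_j\theta_{k+j}$, with $\bar\pi:=\sum_{i\ge0}\pi^{*i}$ summable. For $r\in Q_k$ we have $n_r(\ga)\le a_k+t_r$. So $n_r(\ga)\le2K_1h+(\chi_1*t)(r)$ for the summable function
$$\chi_1(r):=1_{\{r=0\}}+K_1\sum_j\bar\pi_j\sum_{|i|_\infty\le2N}\psi(r+Nj+i).$$
It remains to take $K_0:=2K_1$ and $\chi:=\sum_{i\ge0}(2\bar\psi)^{-i}\psi^{*i}*\chi_1$, which satisfies $\chi\ge\chi_1$ and $\psi*\chi\le2\bar\psi\chi$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Assertion (2) follows from (1) and Theorem \ref{TR}. We prove (1) in five steps. For a large number $h$ put
$$\delta:=\e^{-h/2},\quad\vv:=h^{-2},\quad L:=\bar\psi(K_0h+2),\quad R:=\lceil\e^{h/(8d)}\rceil,\quad\ell:=\lceil32dR/\vv\rceil.$$
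Below, $K$ denotes constants which may depend on $h$, and $o(1)$ denotes quantities which tend to $0$ as $h\to\infty$. Neither depends on $\Lambda$ or $F$. We abbreviate $\ER(F,F)$ and $\EM(F,F)$ to $\ER$ and $\EM$. Since $\ER<\infty$ for bounded $F$, it suffices to show
\begin{equation}\label{goal}\ER\le K\EM+o(1)\ER.\end{equation}
Let $\bar\vr:=\sum_n\vr_n<\infty$. We write $\Theta(x)$ for $\Theta([x])$ and $\chi(x,y)$ for $\chi([x]-[y])$.

\medskip
(a) \emph{Four kinds of clusters.} Let $G$ be a graph with vertex set $\ga$, and take $T,\Theta$ from Lemma \ref{L}. Call $x\in\ga$ \emph{calm} if $\Theta(x)\le\sqrt\delta$. Call a pair $\{x,y\}\subset\ga$ \emph{long} if $|[x]-[y]|_\infty>R$, and \emph{weak} if it is long and contains a calm point. These notions depend only on $\ga$. By (\ref{dom}),
\begin{equation}\label{calm}n_{[x]}(\ga)\le L,\qquad W^-(x,\ga\sm x)\le L\qquad\text{for calm }x.\end{equation}
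Moreover, for every $x\in\ga$,
\begin{equation}\label{weak}\sum_{y:\,\{x,y\}\text{ weak}}\phi^-(x-y)\le L\bar\psi_R+2\bar\psi\sqrt\delta.\end{equation}
Indeed, if $x$ is calm this follows from (\ref{dom}). If not, every $y$ in the sum is calm and we use (\ref{calm}).

For a cluster $C$ let $\Sigma_C:=\sum_{x\in C}\sum_{y\in T\sm C}\chi(x,y)$. We assign $C$ to the first of the following cases that applies, and make a random choice.
\begin{itemize}
\item[I.] $|C\cap T|\ge\delta|C|$. Choose $y\in C\cap T$ uniformly and put $D:=\{y\}$.
\item[II.] $\Sigma_C\ge\delta|C|$. Choose $y\in T\sm C$ with probability $\pi_C(y):=\sum_{x\in C}\chi(x,y)/\Sigma_C$.
\item[III.] $C$ has at least $\vv|C|/16$ weak bonds. Choose one of them, $e$, uniformly.
\item[IV.] All remaining clusters. Choose $D\subset C$ as in (b).
\end{itemize}
We will bound the contribution of each case to $\ER$ by the right side of (\ref{goal}).

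\medskip
(b) \emph{The choice in case IV.} Write $\Theta=\Theta_{\rm in}+\Theta_{\rm out}$, where the two terms come from $T\cap C$ and $T\sm C$. Since cases I and II do not apply,
$$\sum_r\Theta_{\rm in}(r)\le\bar\chi\delta|C|,\qquad\sum_{x\in C}\Theta_{\rm out}(x)\le\delta|C|.$$
If $\Theta_{\rm out}(r)<1$, then $n_r(\ga)\min\{1,\Theta_{\rm in}(r)\}\le L\Theta_{\rm in}(r)$ by (\ref{dom}). Therefore
$$\sum_{x\in C}\min\{1,\Theta(x)\}\le\sum_{x\in C}\Theta_{\rm out}(x)+L\sum_r\Theta_{\rm in}(r)\le2L\bar\chi\delta|C|.$$
So at most $2L\bar\chi\sqrt\delta\,|C|$ points of $C$ are not calm.

Partition the cells into cubes of side $\ell$. Averaging over the $\ell^d$ shifts of this partition, we find one for which at most $2dR|C|/\ell\le\vv|C|/16$ points of $C$ have their cell within $|\cdot|_\infty$-distance $R$ of another cube. Take the first such shift. A \emph{piece} is a connected component of the subgraph induced by the calm points of $C$ in one cube. For a piece $D$, let $\partial D$ be the set of its points that have a bond leaving $D$. For $x\in\partial D$, such a bond is of one of three kinds.
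\begin{itemize}
\item It is long, hence weak. This accounts for at most $\vv|C|/8$ points $x$.
\item It is not long and ends at a point of $C$ which is not calm. By (\ref{calm}) this accounts for at most $2L^2\bar\chi(2R+1)^d\sqrt\delta\,|C|$ points, which is at most $\vv|C|/16$ for large $h$.
\item It is not long and ends in another cube. This accounts for at most $\vv|C|/16$ points.
\end{itemize}
Hence $\sum_D|\partial D|\le\vv|C|/4$, and the pieces with $|\partial D|>\vv|D|$ contain at most $|C|/4$ points. For large $h$ at least $3|C|/4$ points of $C$ are calm. So the pieces with
\begin{equation}\label{thin}|\partial D|\le\vv|D|\end{equation}
contain at least $|C|/2$ points. We choose one of these with probability proportional to its size. This probability is at most $2|D|/|C|$.

\medskip
(c) \emph{Cases I and IV.} Let $G'$ be $G$ with $D$ deleted. Let $C_1,\dots,C_k$ be the clusters of $G'$ into which $C\sm D$ splits, listed in a fixed measurable order, and put $C_{<l}:=C_1\cup\dots\cup C_{l-1}$. Removing $D,C_1,\dots,C_k$ in turn and applying the Cauchy--Schwarz inequality, we get
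\begin{equation}\label{split}(\nabla_CF(G))^2\le2(\nabla_DF(G))^2+\sum_{l=1}^k2^{l+1}\big(\nabla_{C_l}F(G'\sm C_{<l})\big)^2.\end{equation}

Consider the first term on the right. In case I we have $w(\ga)\le zw(\ga\sm y)$, so its contribution is at most $2(1\vee z)\EM$. In case IV its contribution is at most
$$2\int\sum_D(\nabla_DF(\ga))^2w(\ga)\lambda(\d\ga),$$
where $D$ runs over all sets of calm points of $\ga$ whose cells lie in some cube of side $\ell$. Such a set has $n\le L\ell^d$ points $x_1,\dots,x_n$, listed lexicographically. Put $\ga_j:=\ga\sm\{x_1,\dots,x_j\}$. By (\ref{calm}),
$$w(\ga)\le(1\vee z\e^L)^{L\ell^d}\,\{w(\ga_{j-1})\wedge w(\ga_j)\},\qquad(\nabla_DF(\ga))^2\le n\sum_{j=1}^n(\nabla_{x_j}F(\ga_{j-1}))^2.$$
Fix $\ga_{j-1}$ and $x_j$. The other points of $D$ lie in a region of volume at most $(2\ell)^d$ determined by $x_j$. The set $\{x_{j+1},\dots,x_n\}$ consists of points of $\ga_{j-1}$ in cells containing at most $L$ points, so there are at most $2^{L(2\ell)^d}$ possibilities for it. Integrating out $\{x_1,\dots,x_{j-1}\}$ by (\ref{mecke}) costs a factor at most $\e^{(2\ell)^d}$. So this contribution is also at most $K\EM$.

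Next we treat the sum in (\ref{split}), which vanishes unless $k\ge1$. The graph $G$ is determined by $G'$, the connected graph $D$, and the set $E$ of bonds between them. Let $S\ne\emptyset$ be the set of endpoints of $E$ in $D$. Then
$$u(G)=u(G')\,u(D)\,\e^{-W^+(D,G')+W^-(S,G')}\,\P_S(E),$$
where under $\P_S$ the pairs between $S$ and $G'$ are bonds independently with probabilities $p$. In case I, $S=D=\{y\}$ with $y\in T$, so the exponential factor is at most $\e^{-h}=\delta^2$. In case IV, $S=\partial D$, and the factor is at most $\e^{L|S|}$ by (\ref{calm}). Since $|C|\ge|C_l|$, in both cases this factor times the probability of choosing $D$ is at most $\kappa(|D|,|S|)/|C_l|$, where, using (\ref{thin}),
$$\kappa(n,s):=\delta1_{\{n=1\}}+2n\e^{Ls}1_{\{s\le\vv n\}}.$$
Put $p(S,C'):=\sum_{x\in S,y\in C'}p(x-y)$. The $\P_S$-probability that $E$ meets each of $l$ given distinct clusters $C_i$ of $G'$ is at most $\prod_ip(S,C_i)$. By (\ref{mecke}), the contribution of the $l$-th term is therefore at most
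\begin{multline*}
2^{l+1}\iint\sum_{\emptyset\ne S\subset D}\kappa(|D|,|S|)\sum_{\{C_1,\dots,C_{l-1}\}}\sum_{C_l}\frac{(\nabla_{C_l}F(G'\sm C_{<l}))^2}{|C_l|}\\
\times\prod_{i=1}^lp(S,C_i)\,\nu(\d D)\,\hat\mu(\d G'),
\end{multline*}
where $C_1,\dots,C_l$ now run over distinct clusters of $G'$, the first $l-1$ being unordered. We integrate out these $l-1$ clusters by (\ref{gnz}). By (\ref{first}), this produces a factor at most $(c_-\bar\vr|S|)^{l-1}/(l-1)!$. Next we use $p(S,C_l)\le p(D,C_l)$ and, again by (\ref{first}),
$$\int_{\{|D|=n\}}p(D,C_l)\nu(\d D)\le c_-\vr_n|C_l|.$$
What remains is a multiple of $\ER$. After summing over $l$, the multiple is at most
\begin{multline*}
4c_-\sum_{n\ge1}\vr_n\sum_{s=1}^n\binom ns\kappa(n,s)\e^{2c_-\bar\vr s}\\
\le4c_-z\delta\,\e^{2c_-\bar\vr}+8c_-\sum_{n\ge1/\vv}n\vr_n\big(\vv^{-1}\e^{1+L+2c_-\bar\vr}\big)^{\vv n}.
\end{multline*}
Here we used $\sum_{s\le\vv n}\binom ns\le(\e/\vv)^{\vv n}$. As $h\to\infty$ we have $\vv\to0$ and $\vv L\to0$. Since $\vr_n$ decays exponentially, the last expression is $o(1)$.

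\medskip
(d) \emph{Case III.} Let $G'$ be $G$ with the bond $e=\{x,y\}$ deleted. Then $C$ splits into $k\in\{1,2\}$ clusters of $G'$, and (\ref{split}) holds without its first term. We have $u(G)=u(G')b(e)\le u(G')\e^{\bar\psi}\phi^-(x-y)$, and $e$ is chosen with probability at most $16/(\vv|C_l|)$.

For $l=1$, the pair $e$ is weak and has an endpoint in $C_1$. Summing over such pairs by (\ref{weak}), we get a contribution at most
$$64\,\e^{\bar\psi}\vv^{-1}\big(L\bar\psi_R+2\bar\psi\sqrt\delta\big)\ER.$$
For $l=2$, the pair $e$ is long and joins $C_1$ to $C_2$. We integrate out $C_1$ by (\ref{gnz}). By (\ref{first}),
$$\int\sum_{x\in C_1,\,y\in C_2}\phi^-(x-y)1_{\{\{x,y\}\text{ long}\}}\,\nu(\d C_1)\le\bar\vr\,\bar\psi_R|C_2|,$$
so the contribution is at most $128\,\e^{\bar\psi}\vv^{-1}\bar\vr\,\bar\psi_R\ER$. Both bounds are $o(1)\ER$, because $h^3\bar\psi_R\to0$ by $(H_2)$.

\medskip
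(e) \emph{Case II.} Here the choice depends only on the vertex sets, so we use (\ref{ER}). We remove $y$, then remove $C$, and then put $y$ back:
\begin{equation}\label{three}(\nabla_CF(\ga))^2\le3(\nabla_yF(\ga))^2+3(\nabla_CF(\ga\sm y))^2+3(\nabla_yF(\ga\sm C))^2.\end{equation}
Since $y\in T\sm C$, we have $w(\ga)\le z\delta^2w(\ga\sm y)$. Also, if $C$ is a cluster in $\ga$, it remains one when $y$ is deleted. Hence
\begin{equation}\label{II}m(\ga,C)\le z\delta^2m(\ga\sm y,C),\qquad\pi_C(y)\le\frac1{\delta|C|}\sum_{x\in C}\chi(x,y).\end{equation}
Integrating out $y$, we see that the second term of (\ref{three}) contributes at most $3z\bar\chi\delta\,\ER=o(1)\ER$.

For the third term put $\sigma:=\ga\sm C$. By (\ref{m}) and (\ref{II}),
$$m(\ga,C)\le(1\vee z)\,v(C)\,\{w(\sigma)\wedge w(\sigma\sm y)\}.$$
By (\ref{first}), $\int\sum_{x\in C}\chi(x,y)\nu(\d C)\le\bar\chi\bar\vr$. Integrating out $C$ thus gives a contribution at most $K\EM$.

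Finally, consider the first term. If $C$ is in case II and $x\in C$, then $\Sigma_C\ge\delta$ and $\Theta(x)\le\Sigma_C+\bar\chi|C|\le(1+\bar\chi/\delta)\Sigma_C$. So $n_{[x]}(\ga)\le K\Sigma_C$ by (\ref{dom}). Summing over the clusters of $G$ in case II, we obtain for each $y\in T$
$$\sum_C\pi_C(y)\le K\sum_{x\in\ga}\frac{\chi(x,y)}{n_{[x]}(\ga)}\le K\bar\chi.$$
Together with $w(\ga)\le zw(\ga\sm y)$, this bounds the contribution by $K\EM$. The proof of (\ref{goal}) is complete.
\end{proof}

By Ruelle \cite{R70}, the correlation functions of $\mu_\Lambda$ are at most $\xi^n$ for a constant $\xi$ independent of $\Lambda$. Hence, along a suitable sequence of cubes increasing to $\R^d$, the measures $\mu_\Lambda$ converge on all local functions with at most linear growth in the particle number. The limit is a Gibbs measure \cite{R70}, which we call a limit state.

\begin{cor}\label{cor} Assume $(H_1)$--$(H_4)$ and let $g:=\inf_\Lambda\gap(\EM)>0$.

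$(1)$ Every limit state $\mu_\infty$ satisfies, for all bounded local $F$,
$$g\Var_{\mu_\infty}(F)\le\int\sum_{x\in\ga}(\nabla_xF(\ga))^2\mu_\infty(\d\ga).$$

$(2)$ The Metropolis process in $\Lambda$ started from $\emptyset$ satisfies
$$\|P_t(\emptyset,\cdot)-\mu_\Lambda\|_{\rm TV}\le\tfrac12\exp\big[\tfrac12z\e^B|\Lambda|-gt\big],$$
and it makes on average at most $(1+3z\e^B)|\Lambda|t$ proposals up to time $t$.
\end{cor}

\begin{proof}
(1) follows by passing to the limit in the Poincar\'e inequality for $\EG$. For (2), the point mass at $\emptyset$ has density $Z1_{\{\emptyset\}}$ w.r.t.\ $\mu_\Lambda$, with $L^2$-norm $\sqrt Z$, and $Z\le\exp[z\e^B|\Lambda|]$. This gives the first assertion. Moreover $P_t(\emptyset,\cdot)\le Z\mu_\Lambda$, so $\mathbb E2^{|\ga_t|}\le\exp[2z\e^B|\Lambda|]$. By Jensen's inequality $\mathbb E|\ga_t|\le3z\e^B|\Lambda|$, and proposals are made at rate $|\Lambda|+|\ga_t|$.
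\end{proof}

\paragraph{Remark 4.1.} Adding a reversible motion of the particles only enlarges the Dirichlet form. So Theorem \ref{main}(2) also applies to reaction-diffusion forms with reaction part $\EM$ or $\EG$, and to Monte Carlo schemes which include displacement moves.

\section{Examples}

We discuss two models. In the first the birth rate is unbounded. In the second it is bounded, but at low temperature it is very large in most of our range of activities.

\paragraph{Example 5.1. (the Lennard-Jones gas)} Let $d=3$ and $\phi=\beta V$, where $\beta>0$ and $V(x):=|x|^{-12}-2|x|^{-6}$. Then $(H_1)$--$(H_3)$ hold, see \cite{R70}, and $B=\beta B_V$, where $B_V>0$ is the stability constant of $V$. We have:

\medskip\noindent{\bf (i)} For every $\beta$ there is a uniform gap in the range (\ref{range}). On the other hand, the criterion of \cite{KKO} asks at least that
\begin{equation}\label{kko}\iint f(x)f(y)(1-\e^{-\phi(x-y)})\d x\,\d y+\int f(x)^2z^{-1}\e^{W(x,\ga)}\d x\ge0\end{equation}
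for almost every $\ga$ and all $f$. In a large box this fails for all $z,\beta>0$.

\medskip\noindent{\bf (ii)} The sequence $\vr_n$ decays exponentially if and only if $z<z_*$, for some $z_*=z_*(\beta)\in(0,\infty)$. For large $\beta$ there is a uniform gap whenever
\begin{equation}\label{star}z\le(1-3\e^{-\beta/6})\,z_*.\end{equation}

\noindent{\bf (iii)} In the range (\ref{star}) the mean density is at most $\e^{-\beta/6}$. For fixed $\vv>0$ and $z=\e^{-\beta(B_V-\vv)}$, the mean density in suitable arbitrarily large cubes stays bounded away from $0$ as $\beta\to\infty$. In particular $z_*=\e^{-\beta(B_V+o(1))}$, so on the exponential scale (\ref{star}) covers the whole dilute regime. (For the equilibrium cross-over at this scale see also \cite{J}.)

\begin{proof}
{\bf (i)} Placing many particles at distance about $2$ from the origin makes $\e^{W(x,\ga)}$ arbitrarily small for $|x|<1/2$, on a set of configurations of positive measure. So (\ref{kko}) would force the continuous kernel $1-\e^{-\phi(x-y)}$ to be positive semidefinite on this ball. But the weights $1,-2,1$ at the points $-a,0,a$ give $8\e^{-\phi(a)}-2\e^{-\phi(2a)}$, which is negative for small $a\ne0$.

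{\bf (ii)} Write $\vr_n=na_nz^n$. Then $a_n$ is the total weight $u$, at $z=1$, of connected graphs in $\R^3$ with $n$ vertices whose lexicographically first vertex is $0$. Take two such graphs, with $n$ and $n'$ vertices. Translate the second so that its first vertex is the last vertex of the first graph plus a vector $x$ with $x_1\ge1$, and join these two vertices by a bond. There is no repulsion between the two parts, and given $n$ they can be recovered from the result. Hence
$$a_{n+n'}\ge Ja_na_{n'},\qquad J:=\int_{\{x_1\ge1\}}(\e^{\phi^-(x)}-1)\d x.$$
By Fekete's lemma $z_*:=\lim_na_n^{-1/n}$ exists and $Ja_n\le z_*^{-n}$. By (\ref{tree}), $z_*\ge\e^{-B-1}/c_->0$. Since $V=-1$ on the unit sphere, $J\ge\e^{\beta/2}$ for large $\beta$. Also $c_+\le4\pi/3$. With $s:=z/z_*$, condition (\ref{star}) gives
$$c_+\sum_nn\vr_n\le\frac{c_+}J\sum_nn^2s^n\le\frac{8\pi}3\,\frac{\e^{-\beta/2}}{(1-s)^3}<1.$$
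So $(H_4)$ holds.

{\bf (iii)} By Proposition \ref{P1} the mean density is at most $\sum_n\vr_n\le J^{-1}(1-s)^{-2}\le\e^{-\beta/6}$. Now let $z=\e^{-\beta(B_V-\vv)}$. Choose $n$ points with $V$-energy below $-(B_V-\vv/2)n$. This bound persists when the points move in disjoint balls of some volume $v_0>0$. Take a cube of side $a$ which contains these balls at distance at least $1/2$ from its boundary, and let $\Lambda$ be a cube made of $j$ translates of it. Since $V(x)\le0$ for $|x|\ge1$, we have $Z\ge(v_0\e^{\beta\vv/2})^{nj}$. As $z^{|\ga|}\e^{-H(\ga)}\le\e^{\beta\vv|\ga|}$, it follows that
$$\mu_\Lambda(|\ga|\le nj/4)\le\big(v_0^{-n}\e^{a^3}\e^{-\beta\vv n/4}\big)^j\le\tfrac12$$
for large $\beta$ and all $j$. Thus the mean density is at least $n/(8a^3)$, and this $z$ violates (\ref{star}) for large $\beta$. The last assertion follows by combining this with $z_*\ge\e^{-B-1}/c_-$ and $c_-=O(\beta)$.
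\end{proof}

\paragraph{Example 5.2. (discs with a square well)} Let $d=2$, and let $\phi(x)$ equal $\infty$ for $|x|<1$, $-\beta$ for $1\le|x|\le1.1$, and $0$ otherwise. A disc has at most six neighbours in its well, so $B\le3\beta$, while the birth rate of the Glauber dynamics reaches $z\e^{6\beta}$. An argument based on the supremum of the birth rate is thus confined to activities of order $\e^{-6\beta}$. Since $c_++c_-\le1.21\pi$, Theorem \ref{main} gives a uniform gap for all $z\le\e^{-3\beta}/11$.

\end{document}
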